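\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[tmargin=30mm,bmargin=30mm,hmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\stors}{\mathsf{stors}}
\DeclareMathOperator{\add}{\mathsf{add}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
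\newcommand{\sperp}{\perp_{s}}

\begin{document}
\title[Intervals of $s$-torsion pairs via transitivity]
{Intervals of $s$-torsion pairs via transitivity of torsion classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi, Enomoto and Tsukamoto proved that, in an extriangulated category with a negative first extension, every interval of $s$-torsion pairs is isomorphic to the poset of $s$-torsion pairs in its heart.
In this paper, we give a short and self-contained proof of their theorem.
We show that the torsion classes in a torsion class $\U$ are exactly the torsion classes of the ambient category which are contained in $\U$.
Since a heart is a torsion-free class in a torsion class, the theorem follows from this statement and its dual.
Each of the two steps fixes one component of an $s$-torsion pair, so that bijectivity and compatibility with the orders require no calculation.
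\end{abstract}
\maketitle

\section{Introduction}
Happel, Reiten and Smal{\o} \cite{HRS96} discovered that a torsion pair in the heart of a $t$-structure \cite{BBD82} gives rise to a second $t$-structure.
The $t$-structures obtained in this way form an interval, and this interval is isomorphic to the poset of torsion pairs in the heart \cite{BR07,P07,W10}.
A parallel description of certain intervals of torsion pairs in module categories was found by Jasso \cite{J15}, and was extended by Asai--Pfeifer \cite{AP22} and Tattar \cite{T21}.

Adachi, Enomoto and Tsukamoto \cite{AET23} explained these results by a single theorem.
They equip an extriangulated category $\C$ with a \emph{negative first extension} $\E^{-1}$, and study \emph{$s$-torsion pairs}, namely torsion pairs $(\T,\F)$ with $\E^{-1}(\T,\F)=0$.
The \emph{heart} of the interval between $(\T_{1},\F_{1})\le(\T_{2},\F_{2})$ is the subcategory $\T_{2}\cap\F_{1}$.

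\begin{theorem}\label{intro_thm1}\cite[Theorem 3.9]{AET23}
Every interval of $s$-torsion pairs in $\C$ is isomorphic, as a poset, to the poset of $s$-torsion pairs in its heart.
The isomorphism preserves the hearts of subintervals.
\end{theorem}

Recently, Chen and Lin \cite[Theorem 3.8]{CL25} extended this theorem to torsion pairs which need not be $s$-torsion pairs, and thereby gave a second proof of it.
Both proofs treat the two ends of the interval simultaneously.
The maps in question then change both components of a pair, and after showing that they are well-defined one still has to calculate their two composites.

Our purpose is to give a proof in which these calculations disappear.
We treat one end of the interval at a time, by means of the following transitivity property.
Here the terms torsion class and torsion-free class refer to $s$-torsion pairs.

\begin{theorem}[Proposition \ref{prop_trans}]\label{intro_thm2}
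Let $(\U,\V)$ be an $s$-torsion pair in $\C$.
A subcategory of $\U$ is a torsion class in $\U$ if and only if it is a torsion class in $\C$.
Dually, a subcategory of $\V$ is a torsion-free class in $\V$ if and only if it is a torsion-free class in $\C$.
\end{theorem}

This is the case of Theorem \ref{intro_thm1} in which one end of the interval is trivial, and it resembles the familiar refinement of semiorthogonal decompositions (cf.\ \cite{BK90}).
We make two observations about it.
First, it has a direct proof of a few lines, since the bijection is the identity on torsion classes (respectively, torsion-free classes).
Secondly, it formally implies the general case, since in the chain
\[
\C\ \supseteq\ \T_{2}\ \supseteq\ \T_{2}\cap\F_{1}
\]
the second term is a torsion class in the first, and the third is a torsion-free class in the second.
In this way we obtain the full statement of \cite[Theorem 3.9]{AET23}, including the formulas for the maps (see Theorem \ref{mainthm}).
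Only definitions are taken from \cite{AET23}, and the only results we quote in the proof are the basic ones in Proposition \ref{prop_np}.
Our debt to the earlier arguments is described in Remark \ref{rem_compare}.

\section{Negative first extensions and orthogonality}
All categories in this paper are skeletally small, and a subcategory always means a full subcategory closed under isomorphisms.
In this section, we fix notation and record the elementary facts to be used.

Let $\C=(\C,\E,\mathfrak{s})$ be an extriangulated category \cite[Definition 2.12]{NP19}.
A \emph{conflation} is a complex $A\to B\to C$ which realizes an element of $\E(C,A)$.
Given subcategories $\X$ and $\Y$, we write $\X\ast\Y$ for the subcategory of middle terms of conflations $X\to M\to Y$ with $X\in\X$ and $Y\in\Y$.
We call $\X$ \emph{extension-closed} if $\X\ast\X\subseteq\X$.

\begin{proposition}\label{prop_np}\cite[Corollary 3.12, Definition 2.12, Remark 2.18]{NP19}
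\begin{itemize}
\item[(1)] A conflation $A\to B\to C$ and an object $W$ give exact sequences
\begin{align*}
&\C(W,A)\to\C(W,B)\to\C(W,C)\to\E(W,A),\\
&\C(C,W)\to\C(B,W)\to\C(A,W)\to\E(C,W).
\end{align*}
\item[(2)] We have $(\X\ast\Y)\ast\Z=\X\ast(\Y\ast\Z)$. The two inclusions are read off from the axioms \textnormal{(ET4)} and \textnormal{(ET4)}$^{\mathrm{op}}$.
\item[(3)] An extension-closed subcategory containing $0$ is extriangulated, and its conflations are the conflations of $\C$ whose terms belong to it.
\end{itemize}
\end{proposition}

\begin{definition}\label{def_neg}\cite[Definition 2.3]{AET23}
A \emph{negative first extension} on $\C$ is an additive bifunctor $\E^{-1}:\C^{\mathrm{op}}\times\C\to\mathcal{A}b$, together with natural transformations $\E^{-1}(-,C)\to\C(-,A)$ and $\E^{-1}(A,-)\to\C(C,-)$ for each $\delta\in\E(C,A)$, subject to the following requirement.
Whenever $A\to B\to C$ realizes $\delta$ and $W\in\C$, the sequences
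\begin{align}
&\E^{-1}(W,A)\to\E^{-1}(W,B)\to\E^{-1}(W,C)\to\C(W,A)\to\C(W,B),\label{seq1}\\
&\E^{-1}(C,W)\to\E^{-1}(B,W)\to\E^{-1}(A,W)\to\C(C,W)\to\C(B,W)\label{seq2}
\end{align}
are exact.
\end{definition}

From now on, $\C$ is equipped with a negative first extension.
A subcategory as in Proposition \ref{prop_np}(3) inherits this structure by restriction, and $\ast$ has the same meaning in it as in $\C$.
The axioms are self-dual: passing to $\C^{\mathrm{op}}$ interchanges \eqref{seq1} with \eqref{seq2}, and $\X\ast\Y$ with $\Y\ast\X$.

We put ${}^{\perp}\X:=\{M\in\C\mid\C(M,\X)=0\}$ and $\X^{\perp}:=\{M\in\C\mid\C(\X,M)=0\}$.
We write $\X\sperp\Y$ if both $\C(\X,\Y)$ and $\E^{-1}(\X,\Y)$ vanish.

\begin{lemma}\label{lem_basic}
Let $\X,\Y,\Z$ be subcategories of $\C$.
\begin{itemize}
\item[(1)] ${}^{\perp}\X$ and $\X^{\perp}$ are extension-closed.
\item[(2)] If $\X\sperp\Y$ and $\X\sperp\Z$, then $\X\sperp\Y\ast\Z$.
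\item[(3)] $\X\ast 0\subseteq\X$.
\end{itemize}
\end{lemma}

\begin{proof}
Statements (1) and (2) hold because Proposition \ref{prop_np}(1) and \eqref{seq1} place the relevant group between two zero groups.
For a conflation $A\to B\to 0$, Proposition \ref{prop_np}(1) gives $\C(B,-)\cong\C(A,-)$.
Thus $A\cong B$, which proves (3).
\end{proof}

\section{Transitivity of torsion classes and hearts of intervals}
In this section, we prove the two theorems stated in the introduction.

\subsection{$s$-torsion pairs}
We first recall the definition.

\begin{definition}\cite[Definition 3.1]{AET23}
An \emph{$s$-torsion pair} in $\C$ is a pair $(\T,\F)$ of subcategories such that
\[
\C=\T\ast\F\quad\text{and}\quad\T\sperp\F.
\]
We refer to $\T$ as a \emph{torsion class} and to $\F$ as a \emph{torsion-free class} in $\C$.
The set of $s$-torsion pairs is denoted by $\stors\C$, and $(\T,\F)\le(\T',\F')$ means $\T\subseteq\T'$.
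\end{definition}

The next lemma is the only place where we need the connecting maps of Definition \ref{def_neg}.

\begin{lemma}\label{lem_key}
Let $(\T,\F)\in\stors\C$.
\begin{itemize}
\item[(1)] For each subcategory $\V\subseteq\F$, we have ${}^{\perp}\V\subseteq\T\ast({}^{\perp}\V\cap\F)$.
\item[(2)] $\T={}^{\perp}\F$ and $\F=\T^{\perp}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $M\in{}^{\perp}\V$, and choose a conflation $T\to M\to F$ with $T\in\T$ and $F\in\F$.
For $V\in\V$, the sequence \eqref{seq2} contains
\[
0=\E^{-1}(T,V)\to\C(F,V)\to\C(M,V)=0.
\]
Hence $F\in{}^{\perp}\V$.

(2) Take $\V=\F$ in (1).
Every object of ${}^{\perp}\F\cap\F$ is zero, so ${}^{\perp}\F\subseteq\T\ast0\subseteq\T\subseteq{}^{\perp}\F$.
The second equality is dual.
\end{proof}

By (2), each component of an $s$-torsion pair determines the other, and $\T\subseteq\T'$ is equivalent to $\F\supseteq\F'$.
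In particular, $\stors\C$ is a poset.
Moreover, torsion classes, torsion-free classes and their intersections contain $0$ and are extension-closed by Lemma \ref{lem_basic}(1).
Hence they are again extriangulated categories with negative first extensions, and all of the above applies to them.

\subsection{Intervals and transitivity}
For $t_{1}=(\T_{1},\F_{1})\le t_{2}=(\T_{2},\F_{2})$ in $\stors\C$, the \emph{interval} and its \emph{heart} are
\[
\stors[t_{1},t_{2}]:=\{t\in\stors\C\mid t_{1}\le t\le t_{2}\},\qquad
\cH_{[t_{1},t_{2}]}:=\T_{2}\cap\F_{1}.
\]
The precise form of Theorem \ref{intro_thm1} reads as follows.

\begin{theorem}\label{mainthm}
Let $\C$ be an extriangulated category with a negative first extension, and let $t_{1}=(\T_{1},\F_{1})\le t_{2}=(\T_{2},\F_{2})$ in $\stors\C$.
Then
\begin{align*}
\Phi&:\stors[t_{1},t_{2}]\to\stors\cH_{[t_{1},t_{2}]}, & (\T,\F)&\mapsto(\T\cap\F_{1},\T_{2}\cap\F),\\
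\Psi&:\stors\cH_{[t_{1},t_{2}]}\to\stors[t_{1},t_{2}], & (\X,\Y)&\mapsto(\T_{1}\ast\X,\Y\ast\F_{2})
\end{align*}
are mutually inverse isomorphisms of posets.
Furthermore, $\cH_{[t,t']}=\cH_{[\Phi(t),\Phi(t')]}$ for all $t\le t'$ in $\stors[t_{1},t_{2}]$, and $\cH_{[x,x']}=\cH_{[\Psi(x),\Psi(x')]}$ for all $x\le x'$ in $\stors\cH_{[t_{1},t_{2}]}$.
\end{theorem}

We deduce it from the following proposition, which contains Theorem \ref{intro_thm2}.

\begin{proposition}\label{prop_trans}
Let $u=(\U,\V)\in\stors\C$.
\begin{itemize}
\item[(1)] There is a poset isomorphism $\{t\in\stors\C\mid t\le u\}\to\stors\U$ given by $(\T,\F)\mapsto(\T,\U\cap\F)$, with inverse $(\X,\Y)\mapsto(\X,\Y\ast\V)$.
\item[(2)] There is a poset isomorphism $\{t\in\stors\C\mid t\ge u\}\to\stors\V$ given by $(\T,\F)\mapsto(\T\cap\V,\F)$, with inverse $(\X,\Y)\mapsto(\U\ast\X,\Y)$.
\end{itemize}
\end{proposition}

\begin{proof}
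(1) Let $(\T,\F)\le u$.
Then $\V\subseteq\F$ and $\U={}^{\perp}\V$, so Lemma \ref{lem_key}(1) says that $\U\subseteq\T\ast(\U\cap\F)$.
Since $\T$ and $\U\cap\F$ are subcategories of $\U$ with $\T\sperp\U\cap\F$, they form an $s$-torsion pair in $\U$.

Let $(\X,\Y)\in\stors\U$.
Then
\[
\C=\U\ast\V=(\X\ast\Y)\ast\V=\X\ast(\Y\ast\V).
\]
We have $\X\sperp\Y$, and also $\X\sperp\V$ because $\X\subseteq\U$.
Thus $\X\sperp\Y\ast\V$ by Lemma \ref{lem_basic}(2), and $(\X,\Y\ast\V)$ is an $s$-torsion pair in $\C$ below $u$.

Neither map changes the torsion class.
Both in $\C$ and in $\U$, the $s$-torsion pairs are determined and ordered by their torsion classes.
Therefore the maps are mutually inverse isomorphisms of posets.

(2) This is (1) for $\C^{\mathrm{op}}$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{mainthm}]
Put $\cH:=\T_{2}\cap\F_{1}$.
The isomorphism of Proposition \ref{prop_trans}(1) for $u=t_{2}$ sends $t_{1}$ to $h:=(\T_{1},\cH)\in\stors\T_{2}$.
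Restricting it to the elements above $t_{1}$, and then applying Proposition \ref{prop_trans}(2) to $h$ in the category $\T_{2}$, we obtain poset isomorphisms
\[
\stors[t_{1},t_{2}]\ \xrightarrow{\ \sim\ }\ \{t\in\stors\T_{2}\mid t\ge h\}\ \xrightarrow{\ \sim\ }\ \stors\cH.
\]
Their composite and its inverse are
\begin{align*}
(\T,\F)&\mapsto(\T,\T_{2}\cap\F)\mapsto(\T\cap\cH,\T_{2}\cap\F),\\
(\X,\Y)&\mapsto(\T_{1}\ast\X,\Y)\mapsto(\T_{1}\ast\X,\Y\ast\F_{2}).
\end{align*}
These are $\Phi$ and $\Psi$, since $\T\subseteq\T_{2}$ gives $\T\cap\cH=\T\cap\F_{1}$.

Finally, let $t=(\T,\F)\le t'=(\T',\F')$ in $\stors[t_{1},t_{2}]$.
The heart $(\T'\cap\F_{1})\cap(\T_{2}\cap\F)$ of $[\Phi(t),\Phi(t')]$ equals $\T'\cap\F$, because $\T'\subseteq\T_{2}$ and $\F\subseteq\F_{1}$.
Taking $t=\Psi(x)$ and $t'=\Psi(x')$ gives the assertion for $\Psi$.
\end{proof}

\begin{remark}\label{rem_compare}
The exact sequence in Lemma \ref{lem_key}(1) is the one used in \cite[Lemma 3.11]{AET23}, and Lemma \ref{lem_key}(2) is \cite[Proposition 3.2]{AET23}.
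Our use of associativity is a one-sided version of that in \cite[Proposition 3.13]{AET23}.
To our knowledge, what is new is the factorization of $\Phi$ through $\stors\T_{2}$.
It shortens the earlier proofs in three ways.
\begin{itemize}
\item[(1)] No separate decomposition of the objects of the heart is needed.
In \cite[Propositions 3.7 and 3.12]{AET23}, such a decomposition is obtained from the uniqueness of torsion conflations.
In \cite[Lemma 3.2(1)]{CL25}, uniqueness is already avoided, by checking both end terms of a conflation with exact sequences.
Here Lemma \ref{lem_key}(1) is itself the required decomposition, and it yields the equalities $\T={}^{\perp}\F$ and $\F=\T^{\perp}$ as well.
\item[(2)] The composites $\Psi\Phi$ and $\Phi\Psi$ are never calculated.
The identities $\T_{1}\ast(\T\cap\F_{1})=\T$ and $(\T_{1}\ast\X)\cap\F_{1}=\X$ are steps of the proofs in \cite{AET23} and \cite[Lemmas 3.2(2) and 3.4(2)]{CL25}.
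Here they are consequences of the theorem.
\item[(3)] The orthogonality of the two extension categories $\T_{1}\ast\X$ and $\Y\ast\F_{2}$, which involves four pairs of subcategories, is never checked directly.
The single statement $\X\sperp\Y\ast\V$ replaces it.
\end{itemize}
The extension in \cite{CL25} beyond $s$-torsion pairs is not treated in this paper.
\end{remark}

The two classical bijections follow as in \cite[Corollaries 3.14 and 3.15]{AET23}.
We write a $t$-structure on a triangulated category $\D$ with shift $\Sigma$ as a pair $(\U,\V)$ satisfying $\D=\U\ast\V$, $\D(\U,\V)=0$ and $\Sigma\U\subseteq\U$.

\begin{corollary}\label{cor_classical}
\begin{itemize}
\item[(1)] In an exact category, the interval between two torsion pairs $(\T_{1},\F_{1})\le(\T_{2},\F_{2})$ is isomorphic to the poset of torsion pairs in $\T_{2}\cap\F_{1}$.
\item[(2)] Let $(\U,\V)$ be a $t$-structure on $\D$.
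The poset of $t$-structures $(\U',\V')$ with $\Sigma\U\subseteq\U'\subseteq\U$ is isomorphic to the poset of torsion pairs in the abelian category $\U\cap\Sigma\V$.
\end{itemize}
\end{corollary}

\begin{proof}
(1) In an exact category, inflations are monic and deflations are epic, so $\E^{-1}:=0$ is a negative first extension.
Apply Theorem \ref{mainthm} to it.

(2) Take $\E^{-1}(X,Y):=\D(X,\Sigma^{-1}Y)\cong\D(\Sigma X,Y)$.
By Lemma \ref{lem_key}(2), the $s$-torsion pairs in $\D$ are the $t$-structures.
Apply Theorem \ref{mainthm} to $(\Sigma\U,\Sigma\V)\le(\U,\V)$.
On the heart $\U\cap\Sigma\V$, the functor $\E^{-1}$ vanishes since $\D(\Sigma\U,\Sigma\V)=0$, and the conflations are the short exact sequences \cite{BBD82}.
Thus its $s$-torsion pairs are its torsion pairs.
\end{proof}

\subsection{Example: failure without the vanishing of $\E^{-1}$}
We close by showing that Proposition \ref{prop_trans} becomes false if the condition $\E^{-1}(\T,\F)=0$, which supplies the left-hand zero in the proof of Lemma \ref{lem_key}(1), is omitted from the definition.

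\begin{example}
Let $\D$ be the bounded derived category of finite-dimensional representations of a quiver of type $A_{2}$ over a field.
Let $R$ be a projective representation.
For $M\in\D$, choose a triangle $R^{n}\to M\to N\to\Sigma R^{n}$ such that $\D(R,R^{n})\to\D(R,M)$ is surjective.
Then $N\in(\add R)^{\perp}$, since $\D(R,\Sigma R)=0$.
Hence $\D=\add R\ast(\add R)^{\perp}$, so that $(\add R,(\add R)^{\perp})$ is a torsion pair in the ordinary sense.

Let $P$ and $Q$ be the two indecomposable projective representations, labeled so that $\D(P,Q)\neq0$.
Put $\T:=\add P$ and $\U:=\add(P\oplus Q)$.
Then $\T\subsetneq\U$, and both are ordinary torsion classes in $\D$.
However, $\U\cap\T^{\perp}=0$, and hence $\U\not\subseteq\T\ast(\U\cap\T^{\perp})$.
Thus $\T$ is not an ordinary torsion class in $\U$.
\end{example}

\end{document}
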